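\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{assum}[thm]{Assumption}
\newcommand{\Rd}{{\mathbb R}^d}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\dd}{{\rm d}}
\newcommand{\one}{{\bf 1}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Upper and lower deviations and the rate of convergence for the maximal displacement of branching Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a branching Brownian motion in $\Rd$ with a compactly supported branching rate,
we find asymptotic equivalents of both tails of the maximal displacement as the time and the level tend to infinity together.
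We identify the exact range of levels in which the known Gumbel type limit holds with vanishing relative error,
and we give necessary and sufficient moment conditions.
As a consequence, we obtain the exact rate of convergence to the limit law.
\end{abstract}

\section{Introduction}

Consider a branching Brownian motion on $\Rd$ whose branching rate is a Kato class measure with compact support.
Suppose that the associated Schr\"odinger type operator has a principal eigenvalue $\lambda<0$, and put
\[
\gamma=-\lambda,\qquad \sigma=\sqrt{-2\lambda},\qquad R(t)=\frac{\sigma}{2}t+\frac{d-1}{2\sigma}\log t .
\]
Let $L_t$ be the largest norm of a particle at time $t$, and $Z_t^r$ the number of particles with norm above $r$.
Under a second moment condition on the offspring, Nishimori and Shiozawa \cite[Theorem 2.4]{NS22} proved that for each fixed $\kappa$,
\begin{equation}\label{eq:ns1}
\lim_{t\to\infty}\bP_x(L_t>R(t)+\kappa)=\bE_x\left[1-\exp\left(-c_*e^{-\sigma\kappa}M_\infty\right)\right],
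\end{equation}
where $M_\infty$ is the limit of the additive martingale. They also proved (\cite[Theorem 2.5]{NS22}) that
\begin{equation}\label{eq:ns2}
\bP_x(L_t>r)\sim \bE_x[Z_t^r]
\end{equation}
for $r\sim\delta t$ with $\sigma/2<\delta<\sigma$, and for certain $r$ within a logarithmic distance of $R(t)$.
They left the case $\delta\geq\sigma$ open.

Our purpose is to describe the law of $L_t$ at an arbitrary level $r\to\infty$, up to a factor $1+o(1)$ in each tail.
Let
\begin{equation}\label{eq:k}
k(t)=t^{-1/2}\ (d=1),\qquad k(t)=1/\log t\ (d=2),\qquad k(t)=t^{1-d/2}\ (d\geq3)
\end{equation}
for $t\geq 2$, and $k(t)=k(2)$ for $t<2$. We prove the following.
\begin{enumerate}
\item[(i)] The limit law in \eqref{eq:ns1}, written in its natural parameter, approximates both tails of $L_t$ with vanishing relative error
if and only if $r/\sqrt t\to\infty$ and $(\sigma t-r)/\sqrt t\to\infty$.
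Here the lower tail is conditioned on $\{M_\infty>0\}$.
The $L\log L$ condition is sufficient for this, and it is also necessary (Theorem \ref{thm:main}).
\item[(ii)] We determine the upper tail for every speed, including $\delta\geq\sigma$.
For each $\delta>\sigma/2$ we find the exact moment condition for \eqref{eq:ns2}.
It is different in the three cases $\delta<\sigma$, $\delta=\sigma$ and $\delta>\sigma$ (Theorem \ref{thm:upper}).
\item[(iii)] We determine the lower tail under a first moment condition alone (Theorem \ref{thm:lower}).
For $0<\delta<\sigma/2$, the probability that $L_t\leq\delta t$ although branching never stops
is asymptotic to a constant multiple of $k((1-2\delta/\sigma)t)$.
\item[(iv)] Given $M_\infty>0$, and under a moment condition of any order above one,
the Kolmogorov distance in \eqref{eq:ns1} is asymptotic to a constant multiple of
$t^{-1/2}$ for $d=1,3$, of $1/\log t$ for $d=2$, and of $(\log t)/t$ for $d\geq4$.
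The conditional mean of $L_t$ is $R(t)+O(1)$ exactly when $d\geq5$ (Corollaries \ref{cor:rate} and \ref{cor:mean}).
\end{enumerate}

For $d=1$, limits of the form \eqref{eq:ns1} are due to Lalley and Sellke \cite{LS88} and to Bocharov and Harris \cite{BH16}.
Carmona and Hu \cite{CH14} treated catalytic branching random walks, and suggested that an $L\log L$ condition might replace the second moment.
Shiozawa \cite{S19} gave bounds on the upper tail.
Later work concerns Poisson limits for the particles near the front:
see Bocharov \cite{B20}, Nishimori \cite{N21}, and Hebbar and Koralov \cite{HK26}.
For continuous potentials, Koralov and Vainberg \cite{KV21} found the asymptotics of the mean particle density in all of space-time.
Our first moment formulas in Theorem \ref{thm:upper} (i) are an integrated version of theirs for Kato class measures.
For spatially homogeneous branching, the upper deviations were found by Chauvin and Rouault \cite{CR88},
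and the lower deviations by Derrida and Shi \cite{DS17} and by Chen, He and Mallein \cite{CHM20}.
There the lower deviations at linear speeds are exponentially small, in contrast with (iii).
We know of no earlier result on (iii) or (iv) for compactly supported branching.

The proofs do not use the second moment of the population.
We start from a nonlinear Feynman-Kac formula, as in \cite{CR88,S19}, and combine it with the spectral estimates in \cite[Lemma 3.1]{NS22}.
For the lower tail, we apply the Doob transform by the probability that branching never stops.
This transform is familiar from backbone decompositions (see, e.g., \cite{EP99}).
It turns the lower tail into the survival probability of a recurrent diffusion that is killed on a compact set.
Survival is then caused by one long excursion, as in the single big jump principle for heavy tailed sums, and $k$ is the tail of the excursion length.

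Section \ref{sect:pre} contains the model and the results, and Section \ref{sect:fk} the estimates of Feynman-Kac semigroups.
The two tails are treated in Sections \ref{sect:upper} and \ref{sect:lower}, and are joined in Section \ref{sect:main}.

We write $c$, $C$ for positive constants whose values may change, and $f\asymp g$ for $cg\leq f\leq Cg$.
A statement about a joint limit of $t$ and $r$ refers to every sequence $(t_n,r_n)$ with the stated properties.
Such a statement is therefore uniform, and we may pass to subsequences when proving it.

\section{Preliminaries and results}\label{sect:pre}
\subsection{Kato class measures and Feynman-Kac semigroups}

Let $(B_t,P_x)$ be the Brownian motion on $\Rd$, with transition density $p_t(x,y)$.
The Kato class ${\cal K}$ consists of the positive Radon measures $\rho$ such that
$\sup_x\int_0^t\int p_s(x,y)\rho(\dd y)\,\dd s\to0$ as $t\to0$.
For $\rho\in{\cal K}$, let $A_t^\rho$ be the corresponding additive functional. Khas'minskii's lemma gives
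\begin{equation}\label{eq:khas}
\sup_x E_x[e^{A_t^\rho}]\leq Ce^{Ct}.
\end{equation}
Let $\nu$ be a signed measure with compact support and $|\nu|\in{\cal K}$.
The semigroup $p_t^\nu f(x)=E_x[e^{A_t^\nu}f(B_t)]$ has a continuous kernel with $p_t^\nu(x,y)\leq Cp_{Ct}(x,y)$ for $t\leq1$ (\cite{ABM91}), and
\begin{equation}\label{eq:duh}
p_t^\nu f(x)=p_tf(x)+\int_0^t\!\!\int p_s^\nu(x,z)\,p_{t-s}f(z)\,\nu(\dd z)\,\dd s .
\end{equation}

Suppose that the bottom $\lambda$ of the spectrum of $-\Delta/2-\nu$ is negative.
Let $j_\delta(z)$ be the average of $e^{\delta\langle\theta,z\rangle}$ over $\theta\in S^{d-1}$.
We take the following facts from \cite[Subsection 2.1 and Lemma 3.1]{NS22}.
There is a bounded, continuous and strictly positive function $h$ with $\|h\|_{L^2}=1$ and $p_t^\nu h=e^{\gamma t}h$.
For some $\gamma_2\in(0,\gamma)$,
\begin{equation}\label{eq:gap}
|p_t^\nu(x,y)-e^{\gamma t}h(x)h(y)|\leq Ce^{\gamma_2t}\qquad(t\geq1,\ x,y\in\Rd).
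\end{equation}
Moreover,
\begin{equation}\label{eq:hres}
h(y)=\int_0^\infty\!\!\int e^{-\gamma s}p_s(y,z)h(z)\,\nu(\dd z)\,\dd s,\qquad b:=\int j_\sigma h\,\dd\nu>0 .
\end{equation}
Inserting the standard expansion of the Bessel kernel into \eqref{eq:hres}, we get
\begin{equation}\label{eq:htail}
\int_{|y|>r}h(y)\,\dd y=c_d\,r^{(d-1)/2}e^{-\sigma r}(1+O(r^{-1})),\qquad
c_d=\frac{b\,|S^{d-1}|\,\sigma^{(d-5)/2}}{(2\pi)^{(d-1)/2}},
\end{equation}
where $|S^0|=2$.

\subsection{Branching Brownian motions}

Let $\mu\in{\cal K}$ and write $A_t=A_t^\mu$.
Each particle moves as a Brownian motion and, given its path, lives longer than $t$ with probability $e^{-A_t}$.
A particle that dies at $x$ is replaced there by $n\geq0$ independent particles with probability $p_n(x)$.
We call every such replacement a branching.
Let $\bP_x$ be the law of the system started from one particle at $x$, and let ${\bf B}_t^1,\dots,{\bf B}_t^{Z_t}$ be the positions at time $t$.
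We set $L_t=0$ if $Z_t=0$. Put $Q(x)=\sum_nnp_n(x)$ and $\nu=(Q-1)\mu$.
The next assumption is in force throughout.

\begin{assum}\label{assum}
The measure $\mu$ has compact support, $\mu$ and $Q\mu$ belong to ${\cal K}$, and $\lambda<0$.
\end{assum}

Only finitely many branchings then occur in a bounded time interval, and $\bE_x[\sum_if({\bf B}_t^i)]=p_t^\nu f(x)$ (\cite[Lemma 2.2]{NS22}).
Hence $M_t=e^{-\gamma t}\sum_ih({\bf B}_t^i)$ is a nonnegative martingale, with limit $M_\infty$. Define
\[
\ell(s)=\int\sum_{n>e^s}np_n(x)\,\mu(\dd x).
\]
The $L\log L$ condition is
\begin{equation}\label{eq:llogl}
\int\sum_{n\geq2}(n\log n)\,p_n(x)\,\mu(\dd x)=\int_0^\infty\ell(s)\,\dd s<\infty .
\end{equation}
The assumption in \cite{NS22} is the stronger condition $(\sum_nn^2p_n)\mu\in{\cal K}$.

Let ${\cal S}$ be the event that infinitely many branchings occur, and put $g(x)=\bP_x({\cal S})$.
On ${\cal S}^c$, the population size is eventually a finite constant $N$, and so $M_\infty=0$.
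For $\chi\in[0,1]$ we define, with $0^0=1$,
\[
q_\chi(x)=\bE_x[\chi^N;{\cal S}^c],\qquad \nu_\chi=\Big(\sum_{n\geq1}np_nq_\chi^{n-1}-1\Big)\mu .
\]
If $d\leq2$, then $A_\infty=\infty$ by recurrence. In this case ${\cal S}^c$ is the extinction event, and $q_\chi$ does not depend on $\chi$.

\subsection{Results}

Let ${\cal N}$ be the standard normal distribution function. For $r\geq1$, put
\[
\Lambda=\Lambda(t,r)=c_d\,r^{(d-1)/2}e^{\gamma t-\sigma r}.
\]
With $c_*=c_d(\sigma/2)^{(d-1)/2}$, we have
\begin{equation}\label{eq:lamk}
\Lambda(t,r)=c_*e^{-\sigma(r-R(t))}\left(\frac{2r}{\sigma t}\right)^{(d-1)/2}.
\end{equation}
We also define
\[
\varrho(t,r)=\big(1-e^{-r^2/(2t)}\big)\times
\begin{cases}1&(d\neq2),\\ 1\wedge\dfrac{2\log r}{\log t}&(d=2),\end{cases}
\qquad \chi(t,r)=P_0(|B_t|\leq r),
\]
and
\begin{equation}\label{eq:phi}
\Phi_\chi(x)=\lim_{t\to\infty}\frac{p_t^{\nu_\chi}g(x)}{k(t)} .
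\end{equation}
Theorem \ref{thm:lower} shows that this limit exists in $(0,\infty)$. It is nondecreasing in $\chi$.

\begin{thm}\label{thm:main}
Fix $x\in\Rd$. Suppose that \eqref{eq:llogl} holds. Then $\{M_\infty>0\}={\cal S}$ a.s., and the following hold as $t,r\to\infty$.
\begin{enumerate}
\item[{\rm (i)}] With no relation imposed between $t$ and $r$,
\[
\bP_x(L_t\leq r\mid M_\infty>0)\sim
\varrho(t,r)\frac{\Phi_{\chi(t,r)}(x)}{\Phi_1(x)}\,\bE_x\left[e^{-\Lambda M_\infty}\mid M_\infty>0\right].
\]
\item[{\rm (ii)}] If $r/\sqrt t\to\infty$, then
\[
\bP_x(L_t>r)=\left\{{\cal N}\left(\frac{\sigma t-r}{\sqrt t}\right)+o(1)\right\}\bE_x\left[1-e^{-\Lambda M_\infty}\right].
\]
\end{enumerate}
If \eqref{eq:llogl} fails, then $L_t-R(t)\to-\infty$ in $\bP_x$-probability.
\end{thm}

The choice $r=R(t)+\kappa$ gives \eqref{eq:ns1}.
The prefactor in (i) tends to one exactly when $r/\sqrt t\to\infty$, and that in (ii) exactly when $(\sigma t-r)/\sqrt t\to\infty$.
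The next two theorems evaluate the tails, and do not assume \eqref{eq:llogl} unless stated.

\begin{thm}\label{thm:upper}
The following hold as $t\to\infty$, locally uniformly in $x$.
\begin{enumerate}
\item[{\rm (i)}] If $r/t\to\delta\in(0,\infty)$, then
\[
\bE_x[Z_t^r]\sim
\begin{cases}
h(x)\Lambda(t,r)\,{\cal N}\big((\sigma t-r)/\sqrt t\big)&(\delta\leq\sigma),\\
\Psi_\delta(x)P_0(|B_t|>r)&(\delta>\sigma),
\end{cases}
\]
where $\Psi_\delta(x)=j_\delta(x)+\int_0^\infty\!\int e^{-\delta^2s/2}p_s^\nu(x,z)j_\delta(z)\,\nu(\dd z)\,\dd s>0$.
\item[{\rm (ii)}] Let $r=\delta t$. For $\sigma/2<\delta<\sigma$, \eqref{eq:ns2} holds if and only if $\ell(s)=o(s^{-1})$ as $s\to\infty$.
For $\delta=\sigma$, it holds if and only if $\ell(s)=o(s^{-1/2})$. For $\delta>\sigma$, it always holds.
\item[{\rm (iii)}] Under \eqref{eq:llogl}, the relation \eqref{eq:ns2} holds whenever $r-R(t)\to\infty$ and $r=O(t)$.
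If $(\sum_nn^2p_n)\mu\in{\cal K}$, then the restriction $r=O(t)$ can be dropped.
\end{enumerate}
\end{thm}

At $\delta=\sigma$, the first moment has order $t^{(d-1)/2}e^{-\sigma^2t/2}$.
Thus the order $t^{(d-2)/2}e^{-\delta^2t/2}$, which is quoted for $\delta\geq\sigma$ after Theorem 2.5 in the arXiv version of \cite{NS22}, requires $\delta>\sigma$.
When the moment condition in (ii) fails, we do not determine the tail.

For the lower tail, we measure the arrival time of the front at $r$ by
\[
T(r)=\inf\{t\geq0\mid \bP_0(L_t>r)\geq g(0)/2\}.
\]

\begin{thm}\label{thm:lower}
Fix $x\in\Rd$. The limit \eqref{eq:phi} exists in $(0,\infty)$ and is continuous in $\chi\in[0,1]$.
We have $T(r)\sim2r/\sigma$ as $r\to\infty$. If $r\to\infty$ and $t-T(r)\to\infty$, then
\[
\bP_x(L_t\leq r,\ {\cal S})\sim\Phi_{\chi(t,r)}(x)\,\varrho(t,r)\,k(t-T(r)).
\]
\end{thm}

In the corollaries, $Y_t=L_t-R(t)$, $\bP_x^*=\bP_x(\cdot\mid M_\infty>0)$ and $C_x=\Phi_1(x)/g(x)$.

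\begin{cor}\label{cor:rate}
Suppose that $\int\sum_nn^{1+\alpha}p_n\,\dd\mu<\infty$ for some $\alpha\in(0,1]$. Then
\[
\sup_{\kappa\in{\mathbb R}}\left|\bP_x^*(Y_t\leq\kappa)-\bE_x^*\left[\exp(-c_*e^{-\sigma\kappa}M_\infty)\right]\right|
\sim\begin{cases}C_x\,k(t)&(d\leq3),\\ C_x'\,(\log t)/t&(d\geq4),\end{cases}
\]
where $C_x'=\dfrac{(d-1)^2}{4\gamma}\max_{\theta>0}\bE_x^*[\theta M_\infty e^{-\theta M_\infty}]$.
\end{cor}

\begin{cor}\label{cor:mean}
Suppose that \eqref{eq:llogl} holds. For $d\geq5$, $\bE_x^*[Y_t]$ converges to the mean of the limit law, which is finite. For $d\leq4$,
\[
\bE_x^*[Y_t]\sim-\frac{\sigma C_x}{2}\times
\begin{cases}2\sqrt t&(d=1,3),\\ t/\log t&(d=2),\\ \log t&(d=4).\end{cases}
\]
\end{cor}

\subsection{Example}

\begin{exam}
Let $d=1$, $p_2\equiv1$, and let $\mu$ be $\beta$ times the Dirac measure at the origin, as in \cite{BH16}.
Then $\sigma=\beta$, $h(x)=\sqrt\beta e^{-\beta|x|}$, $g\equiv1$ and $\nu_\chi=-\mu$.
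Under $P_0$ the local time at the origin has the law of $|B_t|$, so $\Phi_1(0)=\beta^{-1}\sqrt{2/\pi}$.
The resolvent equation gives $\Psi_\delta(0)=\delta/(\delta-\beta)$. Therefore
\begin{align*}
\bP_0(L_t\leq\delta t)&\sim\frac1\beta\sqrt{\frac{2}{\pi(1-2\delta/\beta)t}}\qquad(0<\delta<\beta/2),\\
\bP_0(L_t>\beta t)&\sim e^{-\beta^2t/2},\\
\bP_0(L_t>\delta t)&\sim\frac{\delta}{\delta-\beta}P_0(|B_t|>\delta t)\qquad(\delta>\beta),
\end{align*}
and $\bE_0[L_t]=\beta t/2-(1+o(1))\sqrt{2t/\pi}$.
\end{exam}

\section{Estimates of Feynman-Kac semigroups}\label{sect:fk}

We fix a ball $D=\{|x|\leq a\}$ whose interior contains the support of $\mu$ and the starting points under consideration.
Constants may depend on $D$, but not on $t$ or $r$.

\subsection{Preliminary lemmas}

For Borel $f:\Rd\to[0,1]$, let $V_tf(x)=\bE_x[1-\prod_i(1-f({\bf B}_t^i))]$.
Then $V_t$ is monotone and $V_{t+s}=V_tV_s$.
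The function $F(x,\theta)=1-\sum_np_n(x)(1-\theta)^n$ is nondecreasing and concave in $\theta\in[0,1]$.
We write $F[\theta,\theta']$ for its difference quotient (the derivative if $\theta=\theta'$), suppressing $x$.
This quotient is symmetric, continuous and nonincreasing in each argument, with values in $[0,Q]$. Put
\[
\ep(x,\theta)=Q(x)-F[0,\theta]=\sum_np_n(x)\sum_{j=0}^{n-1}\big(1-(1-\theta)^j\big),
\]
and $\ep(x,\theta)=\ep(x,1)$ for $\theta>1$. This function is nondecreasing in $\theta$.

\begin{lem}\label{lem:fk}
\begin{enumerate}
\item[{\rm (i)}] If $u_i(t,x)=V_tf_i(x)$ for $i=1,2$, then
\[
(u_1-u_2)(t,x)=E_x\left[\exp\left(\int_0^t\big(F[u_1,u_2](t-s,B_s)-1\big)\dd A_s\right)(f_1-f_2)(B_t)\right].
\]
In particular, $|V_tf_1-V_tf_2|\leq p_t^\nu|f_1-f_2|$ and $p_t^{-\mu}f\leq V_tf\leq p_t^\nu f$.
\item[{\rm (ii)}] For $0\leq s_0\leq t$,
\begin{equation}\label{eq:loss}
p_{s_0}^\nu(p_{t-s_0}^\nu f-V_{t-s_0}f)(x)
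=\int_{s_0}^t\!\int p_s^\nu(x,y)\,\ep(y,V_{t-s}f(y))V_{t-s}f(y)\,\mu(\dd y)\,\dd s .
\end{equation}
\item[{\rm (iii)}] For each $a'>0$ there is $c>0$ such that $\inf_DV_1f\geq c\int_{|y|\leq a'}f(y)\,\dd y$.
\end{enumerate}
\end{lem}

\begin{proof}
Conditioning on the first branching gives
\[
u_i(t,x)=E_x[e^{-A_t}f_i(B_t)]+E_x\left[\int_0^te^{-A_s}F(B_s,u_i(t-s,B_s))\,\dd A_s\right].
\]
So $u_1-u_2$ is a bounded solution of a linear equation with coefficient $F[u_1,u_2]\in[0,Q]$.
Its iteration converges by \eqref{eq:khas} for $Q\mu$, and sums to the exponential in (i).

For $f_2=0$, the exponent in (i) is $A_t^\nu-X_t$, where $X_s=\int_0^s\ep(B_{s'},V_{t-s'}f(B_{s'}))\,\dd A_{s'}$.
The identity $1-e^{-X_t}=\int_0^te^{-(X_t-X_s)}\dd X_s$ and the Markov property give \eqref{eq:loss} for $s_0=0$.
The semigroup property gives the general case.

The mean of $A_1$ under the Brownian bridge from $x$ to $y$ is locally bounded in $(x,y)$, since $\mu\in{\cal K}$.
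By Jensen's inequality, $p_1^{-\mu}(x,y)$ is locally bounded away from zero. This proves (iii).
\end{proof}

We next define
\[
\bar\ep(\theta)=\int\ep(y,\theta)\,\mu(\dd y),\qquad
\Omega(\theta)=\int_0^\theta\bar\ep(\theta')\frac{\dd\theta'}{\theta'},
\]
\[
\omega(\theta)=\sup_x\int_0^1\!\!\int p_s^\nu(x,y)\ep(y,\theta)\,\mu(\dd y)\,\dd s .
\]
As $\theta\to0$, dominated convergence gives $\bar\ep(\theta)\to0$.
Also $\omega(\theta)\to0$: the integral over $s\leq\eta$ is uniformly small because $Q\mu\in{\cal K}$, and the rest is at most $C\eta^{-d/2}\bar\ep(\theta)$.
For $n\geq2$, the inner sum in the definition of $\ep$ is comparable to $n(1\wedge n\theta)$. Hence
\begin{equation}\label{eq:epell}
c\,\ell(s)\leq\bar\ep(e^{-s})\leq C\big(\ell(s/2)+e^{-s/2}\big)\qquad(s\geq1),
\end{equation}
and \eqref{eq:llogl} is equivalent to $\Omega(1)<\infty$.

\begin{lem}\label{lem:loss}
\begin{enumerate}
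\item[{\rm (i)}] Let $t\geq1$. Suppose that $\sup_Dp_{t-s}^\nu f\leq\theta e^{-\gamma s}\zeta(s)$ for $s\in[0,t]$, where $0\leq\zeta\leq1$.
Then for $s_0\in[1,t]$,
\begin{gather*}
p_t^\nu f-V_tf\leq\theta\omega(\theta)+C\theta\min\Big\{\Omega(\theta),\ \bar\ep(\theta)\int_0^t\zeta(s)\,\dd s\Big\},\\
p_{s_0}^\nu(p_{t-s_0}^\nu f-V_{t-s_0}f)\leq C\theta\,\Omega(\theta e^{-\gamma s_0}).
\end{gather*}
\item[{\rm (ii)}] Assume \eqref{eq:llogl}, and let $U_\theta(x)=\bE_x[1-e^{-\theta M_\infty}]$.
Then $U_\theta\leq\theta h$, and $U_\theta(x)\sim\theta h(x)$ as $\theta\to0$. For $s_0\geq1$,
\[
p_{s_0}^\nu\big(\theta e^{-\gamma s_0}h-U_{\theta e^{-\gamma s_0}}\big)\leq C\theta\,\Omega(C\theta e^{-\gamma s_0}).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For (i), insert $V_{t-s}f\leq\theta e^{-\gamma s}\zeta(s)$ into \eqref{eq:loss}, and use $p_s^\nu(x,y)\leq Ce^{\gamma s}$ for $s\geq1$.
For (ii), apply (i) to $f=1-\exp(-\theta e^{-\gamma t}h)$, with $\theta\|h\|_\infty$ in place of $\theta$, and let $t\to\infty$.
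For fixed $s$, we have $V_{t-s}f\to U_{\theta e^{-\gamma s}}$ and $p_{t-s}^\nu f\to\theta e^{-\gamma s}h$ boundedly.
\end{proof}

\subsection{The expected population outside a ball}

From now on $r\geq1$, and we suppress it in the notation
\begin{gather*}
u(t,x)=\bP_x(L_t>r)=V_t\one_{\{|\cdot|>r\}}(x),\qquad m(t,x)=\bE_x[Z_t^r]=p_t^\nu\one_{\{|\cdot|>r\}}(x),\\
\Pi(t,x)=P_x(|B_t|>r),\qquad \Pi(t)=\Pi(t,0),\qquad I(t)=\int_0^te^{\gamma(t-s)}\Pi(s)\,\dd s .
\end{gather*}
Let $I_2$ be defined as $I$, with $\gamma_2$ in place of $\gamma$.

The function $\Pi$ is increasing, and $\Pi(s)\asymp(1+r/\sqrt s)^{d-2}e^{-r^2/(2s)}$.
The ratio of the two sides tends to $|S^{d-1}|(2\pi)^{-d/2}$ as $r/\sqrt s\to\infty$.
In one unit of time the norm of a Brownian particle increases by more than $a$ with probability bounded below. Hence
\begin{equation}\label{eq:shift}
\Pi(s,z)\leq C\Pi(s+1),\qquad \Pi(s)\leq C\Pi(s+1,z)\qquad(s\geq0,\ z\in D).
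\end{equation}
Since $\Pi(s,z)=e^{-|z|^2/(2s)}E_0[j_{|B_s|/s}(z);|B_s|>r]$, we also have, uniformly on $D$,
\begin{equation}\label{eq:jlim}
\Pi(s,z)/\Pi(s)\to j_\delta(z)\qquad(s\to\infty,\ r/s\to\delta\in(0,\infty)).
\end{equation}

The increasing substitution $w=(\sigma s-r)/\sqrt s$ gives
\begin{equation}\label{eq:subst}
e^{-\gamma s}\Pi(s)\,\dd s=e^{-\sigma r}J_r(w)e^{-w^2/2}\,\dd w,\qquad
J_r(w)=\Pi(s)e^{r^2/(2s)}\frac{2s^{3/2}}{\sigma s+r}.
\end{equation}
The numbers $\sigma\sqrt s$ and $r/\sqrt s$ have difference $w$ and product $\sigma r$.
So the larger one lies between $\sqrt{\sigma r}$ and $\sqrt{\sigma r}+|w|$. It follows that
\begin{equation}\label{eq:J}
\begin{split}
&J_r(w)\leq Cr^{(d-1)/2}(1+|w|)^{d+1}\qquad(w\in{\mathbb R}),\\
&J_r(w)\sim\frac{c_d\,r^{(d-1)/2}}{b\sqrt{2\pi}}\qquad(r\to\infty,\ w=o(\sqrt r)).
\end{split}
\end{equation}
By \eqref{eq:duh}, \eqref{eq:gap}, \eqref{eq:shift} and \eqref{eq:J},
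\begin{equation}\label{eq:mbound}
u(t,x)\leq m(t,x)\leq CI(t+2)\leq C\Lambda(t,r)\qquad(t\geq0,\ x\in D).
\end{equation}
Put $b(s)=\int\Pi(s,z)h(z)\,\nu(\dd z)$. In \eqref{eq:duh}, the times $s\leq1$ contribute $O(\Pi(t+1))$, and for $s\geq1$ we may use \eqref{eq:gap}.
Thus, uniformly in $y\in\Rd$ and $t\geq1$,
\begin{equation}\label{eq:mexp}
m(t,y)=\Pi(t,y)+h(y)\int_0^te^{\gamma(t-s)}b(s)\,\dd s+O(I_2(t+2)).
\end{equation}

\begin{prop}\label{prop:mean}
Let $t\to\infty$ and $r/t\to\delta\in(0,\infty)$. Then Theorem {\rm\ref{thm:upper} (i)} holds uniformly on $D$.
Moreover, $m(t,x)\asymp I(t+2)$ and $u(t,x)\geq c\Pi(t)$ for $x\in D$.
\end{prop}

\begin{proof}
We have $r^2/(t-s)-r^2/t\geq r^2s/t^2$. So the asymptotics of $\Pi$ give, for each $\delta'\in(0,\delta)$,
\begin{equation}\label{eq:pir}
\frac{\Pi(t-s)}{\Pi(t)}\leq Ce^{-\delta'^2s/2}\quad(0\leq s\leq t),\qquad
\frac{\Pi(t-s)}{\Pi(t)}\to e^{-\delta^2s/2},
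\end{equation}
where the limit is locally uniform in $s\in{\mathbb R}$. In particular, $I(t+2)\asymp I(t)$. Furthermore,
\[
E_x[A_t;|B_t|>r]=\int_0^t\!\!\int p_s(x,z)\Pi(t-s,z)\,\mu(\dd z)\,\dd s\leq C\Pi(t)\leq C\Pi(t,x).
\]
Jensen's inequality then gives $m(t,x)\geq u(t,x)\geq E_x[e^{-A_t};|B_t|>r]\geq c\Pi(t)$.

Let $\delta>\sigma$, and take $\delta'>\sigma$. Then $I(t)\asymp\Pi(t)$.
Dominated convergence in \eqref{eq:duh}, with \eqref{eq:shift}, \eqref{eq:jlim} and \eqref{eq:pir}, gives $m(t,x)/\Pi(t)\to\Psi_\delta(x)$ uniformly on $D$.
The limit is at least $c$.

Let $\delta\leq\sigma$. Then $w_t=(\sigma t-r)/\sqrt t\geq-o(\sqrt r)$, so that ${\cal N}(w_t)\geq e^{-o(r)}$.
When \eqref{eq:subst} is integrated over $w\leq w_t$, the range $|w|>\eta\sqrt r$ is therefore negligible for each $\eta>0$, by \eqref{eq:J}.
Hence $bI(t)\sim\Lambda\,{\cal N}(w_t)$, and this integral is carried by the times $s$ with $r/s\to\sigma$.
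At such times $b(s)\sim b\Pi(s)$ by \eqref{eq:jlim}, while $|b(s)|\leq C\Pi(s+1)$ at all times.
So the integral in \eqref{eq:mexp} is asymptotic to $bI(t)$.

Since $\delta^2/2\leq\gamma$, Fatou's lemma and \eqref{eq:pir} give $\Pi(t+2)=o(I(t))$. For every $s_0>0$,
\[
I_2(t+2)\leq C(s_0)\Pi(t+2)+e^{-(\gamma-\gamma_2)s_0}I(t+2).
\]
Thus the other two terms in \eqref{eq:mexp} are $o(I(t))$ on $D$.
\end{proof}

\subsection{The Doob transform and its excursions}

\begin{lem}\label{lem:persist}
There is $\theta_0\in(0,1)$ with the following property. For each $\eta>0$ there is $C_\eta$ such that, for all $\theta\in(0,1]$,
\[
\inf_DV_t(\theta\one_D)\geq\theta_0\qquad\text{if}\quad t\geq(1+\eta)\gamma^{-1}\log(1/\theta)+C_\eta .
\]
\end{lem}

\begin{proof}
Let $\gamma'=\gamma/(1+\eta)$. By \eqref{eq:gap}, there is $t_1\geq1$ with $p_{t_1}^\nu\one_D\geq2e^{\gamma't_1}$ on $D$.
By Lemma \ref{lem:loss} (i), there is $\theta(\eta)\in(0,1)$ such that $V_{t_1}(\theta\one_D)\geq e^{\gamma't_1}\theta\one_D$ for $\theta\leq\theta(\eta)$.
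For $s\leq t_1$, the Schwarz inequality and \eqref{eq:khas} give $V_s(\theta\one_D)\geq\theta p_s^{-\mu}\one_D\geq c\theta\one_D$. By iteration,
\[
V_t(\theta\one_D)\geq\min\{c_\eta e^{\gamma't}\theta,\ \theta(\eta)\}\one_D\qquad(t\geq0).
\]
Put $\theta_0=\theta(1)$. We apply this bound first with $\eta$ to reach the level $\theta(\eta)$, and then with $\eta=1$.
\end{proof}

\begin{lem}\label{lem:sc}
If $t\to\infty$ and $\chi(t,r)\to\chi$, then $\bP_x(L_t\leq r,\ {\cal S}^c)\to q_\chi(x)$ for each $x$. Moreover, $g\geq\theta_0$ on $D$.
\end{lem}

\begin{proof}
The events ${\cal E}_s$ that no branching occurs after time $s$ increase to ${\cal S}^c$. For $t>s$,
\[
\bP_x(L_t\leq r,\ {\cal E}_s)=\bE_x\Big[\prod_iE_{{\bf B}_s^i}[e^{-A_\infty};|B_{t-s}|\leq r]\Big]\to\bE_x[\chi^N;{\cal E}_s],
\]
because $B_t/\sqrt t$ is asymptotically independent of any fixed functional of the path.
Letting $s\to\infty$ gives the first assertion.
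Since $P_y(B_t\in D)\to0$, the same conditioning shows that the probability that ${\cal S}^c$ occurs and $D$ is occupied at time $t$ tends to zero.
Hence $g\geq\limsup_{t\to\infty}V_t\one_D\geq\theta_0$ on $D$.
\end{proof}

Let $H$ be the hitting time of $D$. No branching occurs outside $D$, so
\begin{equation}\label{eq:gharm}
g(z)=E_z[g(B_H);H<\infty]>0\qquad(z\notin D).
\end{equation}
For $d=1$, $g$ is therefore constant on each component of $D^c$.
For $d\geq2$, Poisson's formula shows that $|z|^{d-2}g(z)$ has a positive limit at infinity.

The branching property gives $V_tg=g$. By Lemma \ref{lem:fk} (i), $p_t^{\nu^g}g=g$ for $\nu^g=(F[0,g]-1)\mu$.
Let $P_x^g$ be the Doob transform, whose density with respect to $P_x$ up to time $t$ is $e^{A_t^{\nu^g}}g(B_t)/g(x)$.
It defines a conservative strong Markov process, and $P_z^g(H<\infty)=1$ by \eqref{eq:gharm}. Put
\[
k_1(t)=\frac{k(t)}{t\vee2}\quad(d\neq2),\qquad k_1(t)=\frac{k(t)^2}{t\vee2}\quad(d=2),
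\]
so that $\int_t^\infty k_1(s)\,\dd s\asymp k(t)$ for $t\geq0$.

\begin{lem}\label{lem:exc}
For $|z|=2a$, the density of $H$ under $P_z^g$ is at most $Ck_1$.
There is a function $\varphi\asymp1$ on this sphere such that, uniformly in $z$,
\[
P_z^g(H>t,\ |B_t|\leq r)\sim\varphi(z)k(t)\varrho(t,r)\qquad(t,r\to\infty).
\]
The value $r=\infty$ is allowed, with $\varrho=1$.
\end{lem}

\begin{proof}
Under $P_z$, the density of $H$ is at most $Ck_1$. This is classical for $d=1$, and is contained in the two-sided estimates of \cite{BMR13} for $d\geq2$.
The first assertion follows because $g(B_H)/g(z)\leq C$.

Let $p_t^*$ be the heat kernel killed on $D$. The probability in question is $g(z)^{-1}\int_{|y|\leq r}p_t^*(z,y)g(y)\,\dd y$.
As $t,|y|\to\infty$ with $|y|=O(\sqrt t)$,
\begin{equation}\label{eq:killed}
\frac{p_t^*(z,y)}{p_t(0,y)}\sim
\begin{cases}
2a|y|/t&(d=1,\ yz>0),\\
4\log2\,\log|y|/(\log t)^2&(d=2),\\
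1-2^{2-d}&(d\geq3).
\end{cases}
\end{equation}
For $d=1$ this is the reflection principle, and for $d=2$ it is a theorem of Uchiyama \cite{U18}.
For $d\geq3$, we use $p_t^*(z,y)=p_t(z,y)-E_z[p_{t-H}(B_H,y);H\leq t]$.
In the expectation, the event $H\leq t/2$ contributes $(2^{2-d}+o(1))p_t(0,y)$,
and the event $H>t/2$ contributes $O(t^{-d/2}|y|^{2-d})$ by the density bound.

By \eqref{eq:killed} and the behavior of $g$ at infinity, the radial density of the integral at $|y|=\rho$ is asymptotic to
\[
\varphi(z)k(t)\frac{\rho}{t}e^{-\rho^2/(2t)}
\]
for a suitable $\varphi\asymp1$, with the additional factor $2\log\rho/\log t$ if $d=2$.
A bounded range of $\rho$ contributes at most $CP_z(t<H\leq t+1)\leq Ck_1(t)$, which is negligible as $r\to\infty$.
Integration proves the lemma for $r=O(\sqrt t)$.

It remains to check that the range $|y|>\xi\sqrt t$ contributes an arbitrarily small multiple of $k(t)$ when $\xi$ is large.
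For $d=1$ this follows from the reflection formula, and for $d\geq3$ from $p_t^*\leq p_t$.
For $d=2$, we have $P_z(H>t)\sim2\log2/\log t$ (\cite{H56}). By \eqref{eq:killed}, the range $|y|\leq\xi\sqrt t$ already carries the fraction $1-e^{-\xi^2/2}$ of this mass.
\end{proof}

For a path starting in $D$, let $\alpha_0=0$ and
\[
\beta_n=\inf\{s>\alpha_n\mid|B_s|=2a\},\qquad \alpha_{n+1}=\inf\{s>\beta_n\mid B_s\in D\}.
\]
We call $[\alpha_n,\alpha_{n+1}]$ a cycle and $[\beta_n,\alpha_{n+1}]$ an excursion. The functional $A$ is constant on each excursion. Put
\[
\psi_*=F[0,g]-F[\theta_0,g]\geq0,\qquad K_s^*=\int_0^s\psi_*(B_{s'})\,\dd A_{s'} .
\]
Since $\lambda<0$, the set $\{p_0+p_1<1\}$ has positive $\mu$-measure. On this set $F$ is strictly concave, and so $\int\psi_*\,\dd\mu>0$.

\begin{lem}\label{lem:cycle}
The following hold uniformly in $z\in D$ and $s\geq0$.
\begin{enumerate}
\item[{\rm (i)}] $P_z^g(\beta_0>s)\leq Ce^{-cs}$, and the density of $\alpha_1$ is at most $Ck_1$.
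\item[{\rm (ii)}] $E_z^g[e^{-K^*_{\alpha_1}}]\leq\vartheta$ for some constant $\vartheta\in(0,1)$.
\item[{\rm (iii)}] $E_z^g[e^{-K_s^*}]\leq Ck(s)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $|z|\leq2a$, and let $X\in[0,1]$ be determined by the path up to time $\beta_0\wedge1$.
The density of $P_z^g$ at that time is at least $ce^{-A_1}$. The Schwarz inequality and \eqref{eq:khas} give
\begin{equation}\label{eq:cs}
E_z^g[X]\geq cE_z[X]^2 .
\end{equation}
With $X=\one_{\{\beta_0\leq1\}}$, the Markov property yields the exponential bound in (i).
The bound on the density follows by convolution from Lemma \ref{lem:exc}.

The Dirichlet heat kernel of $\{|y|<2a\}$ is bounded below on $[1/2,1]\times D\times D$.
So $K^*_{\beta_0\wedge1}$ has $P_z$-mean at least $c$ for $z\in D$. Its second moment is bounded by \eqref{eq:khas}.
The Paley-Zygmund inequality and \eqref{eq:cs} with $X=1-\exp(-K^*_{\beta_0\wedge1})$ give (ii).

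If $\alpha_n\leq s<\alpha_{n+1}$, then one of the first $n+1$ cycles is longer than $s/(n+1)$, and at least $n-1$ of the others end by time $s$.
By the strong Markov property,
\[
E_z^g[e^{-K_s^*}]\leq C\sum_{n\geq0}(n+1)\vartheta^{n-1}k\Big(\frac{s}{n+1}\Big)\leq Ck(s)\sum_{n\geq0}(n+1)^{d+1}\vartheta^{n}. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{sect:upper}

Part (i) was proved in Proposition \ref{prop:mean}.

\begin{proof}[Proof of {\rm (iii)} and of sufficiency in {\rm (ii)}]
Let $r-R(t)\to\infty$ and $r/t\to\delta<\infty$. Since $e^{-\gamma s}I(s)$ is increasing, \eqref{eq:mbound} allows us to apply Lemma \ref{lem:loss} (i) with
\[
\theta=CI(t+2)\leq C\Lambda\to0,\qquad \zeta(s)=\frac{e^{\gamma s}I(t+2-s)}{I(t+2)} .
\]
As $m(t,x)\asymp\theta$ on $D$, we obtain
\begin{equation}\label{eq:ratio}
0\leq1-\frac{u(t,x)}{m(t,x)}\leq C\omega(\theta)+C\min\Big\{\Omega(\theta),\ \bar\ep(\theta)\int_0^t\zeta(s)\,\dd s\Big\}.
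\end{equation}
Under \eqref{eq:llogl} this tends to zero, which proves the first part of (iii).

Let $r=\delta t$ with $\delta>\sigma/2$. Then $\theta\leq e^{-ct}$.
By Fubini's theorem, $\int_0^t\zeta(s)\,\dd s$ is at most the mean of $t+2-s$ under the probability measure on $[0,t+2]$ proportional to $e^{-\gamma s}\Pi(s)\,\dd s$.
This mean is always $O(t)$. For $\delta>\sigma$, it is $O(1)$ by \eqref{eq:pir}.
For $\delta=\sigma$, it is $O(\sqrt t)$ by \eqref{eq:subst} and \eqref{eq:J}, because $t-s\leq|w|\sqrt t/\sigma$ for $s\leq t$.
Now \eqref{eq:epell} and \eqref{eq:ratio} give sufficiency in (ii).

Finally, let $r/t\to\infty$ and $(\sum_nn^2p_n)\mu\in{\cal K}$.
Since $\ep(y,\theta)\leq\theta\sum_nn^2p_n(y)$, we get $m(t,x)-u(t,x)\leq e^{Ct}\Pi(t+2)^2$ from \eqref{eq:loss} and \eqref{eq:mbound}.
H\"older's inequality, \eqref{eq:khas} and \eqref{eq:shift} give
\[
m(t,x)\geq E_x[e^{-A_t};|B_t|>r]\geq\frac{\Pi(t,x)^{3/2}}{E_x[e^{2A_t}]^{1/2}}\geq e^{-Ct}\Pi(t-1)^{3/2}.
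\]
Hence $1-u/m\leq\exp(Ct-r^2/(5t))\to0$.
\end{proof}

\begin{proof}[Proof of necessity in {\rm (ii)}]
Let $r=\delta t$ with $\sigma/2<\delta\leq\sigma$, and suppose that \eqref{eq:ns2} holds at some $x\in D$.
Put $s_t=(1-\delta/\sigma)t/2$ if $\delta<\sigma$, and $s_t=\sqrt t$ if $\delta=\sigma$.
By Proposition \ref{prop:mean}, $m(t-s,y)\asymp e^{-\gamma s}\Lambda$ for $y\in D$ and $0\leq s\leq s_t+1$.
By \eqref{eq:gap}, we can fix $s_0$ so that $p_s^\nu\geq ce^{\gamma s}$ on $D\times D$ for $s\geq s_0$.
For $s\in[s_0,s_t+1]$, \eqref{eq:loss} gives
\[
ce^{\gamma s}\int_D(m-u)(t-s,y)\,\dd y\leq(m-u)(t,x)=o(\Lambda).
\]
Thus $\int_Du(t-s,y)\,\dd y\geq ce^{-\gamma s}\Lambda$.
By Lemma \ref{lem:fk} (iii), $\inf_Du(t-s,\cdot)\geq ce^{-\gamma s}\Lambda\geq e^{-Ct}$ for $s\in[s_0,s_t]$.
Inserting this into \eqref{eq:loss}, we find
\[
c\Lambda\,(s_t-s_0)\,\bar\ep(e^{-Ct})\leq(m-u)(t,x)=o(\Lambda).
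\]
By \eqref{eq:epell}, $s_t\,\ell(Ct)\to0$, as required.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sect:lower}

Let $v(t,x)=\bP_x(L_t\leq r\mid{\cal S})$ and
\[
u_1(t,x)=V_t\big(\one_{\{|\cdot|>r\}}+g\one_{\{|\cdot|\leq r\}}\big)(x)=1-\bP_x(L_t\leq r,\ {\cal S}^c).
\]
Then $u_1\geq g$ and $gv=u_1-u\geq g-u$. Lemma \ref{lem:fk} (i) gives the representation
\begin{equation}\label{eq:rep}
v(t,x)=E_x^g\left[e^{-K_t};|B_t|\leq r\right],\qquad K_s=\int_0^s\psi(t-s',B_{s'})\,\dd A_{s'},
\end{equation}
where $\psi=F[0,g]-F[u,u_1]$. By concavity, $0\leq\psi\leq Q$, and $\psi\geq\psi_*$ wherever $u\geq\theta_0$.
Define $T_0(r)$ by $\Lambda(T_0(r),r)=1$, so that $T_0(r)\sim2r/\sigma$.

\begin{lem}\label{lem:front}
\begin{enumerate}
\item[{\rm (i)}] For each $\theta>0$ there is $C(\theta)$ such that, if $t_1\geq1$ and $\sup_Du(t_1,\cdot)\geq\theta$,
then $T(r)\leq t_1+C(\theta)$ and $\inf_Du(t,\cdot)\geq\theta_0$ for all $t\geq t_1+C(\theta)$.
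\item[{\rm (ii)}] $T(r)\geq T_0(r)-C$, and $T(r)\sim2r/\sigma$ as $r\to\infty$.
\item[{\rm (iii)}] There is a constant $C_1$ such that, for large $r$ and $T_1=T(r)+C_1$,
we have $\psi(t,\cdot)\geq\psi_*$ on $D$ for $t\geq T_1$, and $\sup_Dv(t,\cdot)\leq Ck(t-T_1)$ for all $t\geq0$.
\item[{\rm (iv)}] If $r\to\infty$ and $t-T(r)\to-\infty$, then $\inf_Dv(t,\cdot)\to1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By the Gaussian bound on $p_1^\nu$, there is $a'=a'(\theta)$ such that
\[
\theta\leq\sup_Dp_1^\nu u(t_1-1,\cdot)\leq\frac\theta2+C\int_{|y|\leq a'}u(t_1-1,y)\,\dd y .
\]
By Lemma \ref{lem:fk} (iii), $u(t_1,\cdot)\geq c(\theta)$ on $D$.
By Lemma \ref{lem:persist}, $u(t,\cdot)\geq\theta_0$ on $D$ for $t\geq t_2:=t_1+C'(\theta)$.
Then \eqref{eq:rep} and Lemma \ref{lem:cycle} (iii) give $v(t,\cdot)\leq Ck(t-t_2)$ on $D$.
Since $u\geq g(1-v)$, we obtain $T(r)\leq t_2+C$.

(ii) The lower bound follows from \eqref{eq:mbound}.
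By Proposition \ref{prop:mean}, $u(r/\sigma,\cdot)\geq e^{-\sigma r/2+o(r)}$ on $D$.
Lemma \ref{lem:persist} and (i) then give $T(r)\leq(2+\eta)r/\sigma+o(r)$ for each $\eta>0$.

(iii) Apply the proof of (i) at a time $t_1\in[T(r),T(r)+1]$ with $u(t_1,0)\geq g(0)/2$.

(iv) We have $\sup_Du(t,\cdot)\to0$, by (i) for $t\geq1$ and by \eqref{eq:mbound} for $t<1$. Now use $v\geq1-u/g$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:lower}}]
Let $r\to\infty$ and $\tau:=t-T_1\to\infty$. We may assume that $r/\sqrt t\to\xi\in[0,\infty]$.
Let $\chi=P_0(|B_1|\leq\xi)$ and $W=k(\tau)\varrho(t,r)$. If $\xi<\infty$, then $\tau\sim t$.

\medskip\noindent
{\it Step 1: an upper bound.} We show that
\begin{equation}\label{eq:apriori}
\sup_Dv(t-s,\cdot)\leq CW\qquad(0\leq s\leq\tau/2).
\end{equation}
For $\xi>0$ this follows from Lemma \ref{lem:front} (iii). Let $\xi=0$.
Put $r_*=r^2$ if $d\neq2$, and $r_*=r^2\log r$ if $d=2$. Then $k(s)\varrho(s,r)\asymp r_*k_1(s)$ for $s\geq r^2$.
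It suffices to show that the finite number
\[
\Theta=\sup\left\{\frac{v(s,z)}{r_*k_1(s)}\ \Big|\ r^2\leq s\leq t,\ z\in D\right\}
\]
stays bounded. Let $\bar v(s)=Ck(s-T_1)$ for $s<r^2$, and $\bar v(s)=\Theta r_*k_1(s)$ for $s\geq r^2$.
Then $v\leq\bar v$ on $[0,t]\times D$. Since $T_1=O(r)$ and $k(s)\to0$,
\begin{equation}\label{eq:vint}
\int_0^\infty\bar v(s)\,\dd s=o(1)(1+\Theta)r_* .
\end{equation}

For $r^2\leq s\leq2r^2$, Lemma \ref{lem:front} (iii) gives $v(s,z)\leq Cr_*k_1(s)$.
For $s\geq2r^2$ and $\eta\leq1/2$, we have $(1-\eta)s\geq r^2\geq T_1$. The strong Markov property in \eqref{eq:rep} then gives
\begin{align*}
v(s,z)\leq{}&P_z^g(\alpha_1>s,\ |B_s|\leq r)+E_z^g\big[e^{-K^*_{\alpha_1}}\bar v(s-\alpha_1);\alpha_1\leq\eta s\big]\\
&+E_z^g\big[\bar v(s-\alpha_1);\eta s<\alpha_1\leq s\big].
\end{align*}
The first term is at most $Cr_*k_1(s)$: use Lemma \ref{lem:exc} on $\{\beta_0\leq s/2\}$, and Lemma \ref{lem:cycle} (i) on the complement.
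Fix $\vartheta'\in(\vartheta,1)$. For a small fixed $\eta$, the second term is at most $\vartheta'\Theta r_*k_1(s)$.
By Lemma \ref{lem:cycle} (i) and \eqref{eq:vint}, the third is at most $o(1)(1+\Theta)r_*k_1(s)$.
Hence $\Theta\leq C+(\vartheta'+o(1))\Theta$, and so $\Theta=O(1)$.

\medskip\noindent
{\it Step 2: one long excursion.} For $s_0>0$, $0\leq s\leq\sqrt\tau$ and $|z|=2a$, let
\[
\Xi(s,z)=E_z^g[v(t-s-H,B_H);s_0<H\leq t-s]+P_z^g(H>t-s,\ |B_{t-s}|\leq r).
\]
We claim that
\begin{equation}\label{eq:xi}
\lim_{s_0\to\infty}\limsup\ \sup_{s,z}\left|\Xi(s,z)/W-\varphi(z)\right|=0,
\end{equation}
where the upper limit is taken along our sequence $(t,r)$.
If $\xi<\infty$, then the second term of $\Xi$ is asymptotic to $\varphi(z)W$ by Lemma \ref{lem:exc}, and we must bound the first.

Let $\xi=0$. By \eqref{eq:apriori}, the range $s_0<H\leq t/3$ contributes at most $Ck(s_0)W$.
By Lemma \ref{lem:exc} and \eqref{eq:vint}, the range $H>t/3$ contributes $o(r_*k_1(t))=o(W)$.

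Let $\xi>0$, and fix a small $\eta>0$.
By Lemma \ref{lem:front} (iii), the range $s_0<H\leq(1-\eta)\tau$ contributes at most $C_\eta k(s_0)k(\tau)$.
By Lemma \ref{lem:exc},
\[
P_z^g\big((1-\eta)\tau<H\leq(1+\eta)\tau\big)\leq(C\eta+o(1))k(\tau).
\]
If $\xi<\infty$, then $(1+\eta)\tau>t$ eventually, and \eqref{eq:xi} follows.
If $\xi=\infty$, then on $\{(1+\eta)\tau<H\leq t-s\}$ we have $t-s-H\leq T_1-\eta\tau$.
So $v(t-s-H,B_H)\to1$ uniformly there, by Lemma \ref{lem:front} (iv).
Also, the second term of $\Xi$ is asymptotic to $P_z^g(H>t-s)$, and $t-s>(1-\eta)\tau$. Therefore
\[
|\Xi(s,z)-P_z^g(H>\tau)|\leq\big(C_\eta k(s_0)+C\eta+o(1)\big)k(\tau),
\]
and \eqref{eq:xi} follows again.

\medskip\noindent
{\it Step 3: summation over the cycles.}
For fixed $s\geq0$ and $y\in D$, Lemma \ref{lem:sc} and \eqref{eq:apriori} show that both $u_1(t-s,y)$ and $u(t-s,y)$ tend to $1-q_\chi(y)$. Hence
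\[
\psi(t-s,y)\to\psi_\chi(y),\qquad \psi_\chi:=F[0,g]-F[1-q_\chi,1-q_\chi].
\]
As $1-q_\chi\geq g\geq\theta_0$, we have $\psi_\chi\geq\psi_*$ on $D$.
Put $K_s^\chi=\int_0^s\psi_\chi(B_{s'})\,\dd A_{s'}$. By dominated convergence, $K_{\beta_n}\to K_{\beta_n}^\chi$ a.s.\ for each $n$.

Let $G_n$ be the event that the first $n$ excursions all have length at most $s_0$. Fix $n_0$ and $s_0$.
By Lemma \ref{lem:cycle} (i), $P_x^g(G_n,\ \beta_n>\sqrt\tau)=O(e^{-c\sqrt\tau})=o(W)$ for $n\leq n_0$.
Decomposing \eqref{eq:rep} at the first excursion longer than $s_0$, we get
\begin{align*}
v(t,x)={}&\sum_{n<n_0}E_x^g\big[e^{-K_{\beta_n}}\Xi(\beta_n,B_{\beta_n});G_n,\ \beta_n\leq\sqrt\tau\big]\\
&+E_x^g\big[e^{-K_{\alpha_{n_0}}}v(t-\alpha_{n_0},B_{\alpha_{n_0}});G_{n_0},\ \alpha_{n_0}\leq\sqrt\tau\big]+o(W).
\end{align*}
The last expectation is at most $C\vartheta^{n_0}W$, by \eqref{eq:apriori} and Lemma \ref{lem:cycle} (ii).
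We divide by $W$, pass to the limit along the sequence, and then let $s_0\to\infty$ and $n_0\to\infty$ in this order. By \eqref{eq:xi},
\begin{equation}\label{eq:series}
\frac{v(t,x)}{W}\to\sum_{n\geq0}E_x^g\big[e^{-K_{\beta_n}^\chi}\varphi(B_{\beta_n})\big].
\end{equation}
The $n$-th term is positive, continuous in $\chi$ and at most $C\vartheta^n$. So the sum is positive, finite and continuous in $\chi$.

Finally, $p_t^{\nu_\chi}g(x)/g(x)=E_x^g[e^{-K_t^\chi}]$, which is at most $Ck(t)$ on $D$ by Lemma \ref{lem:cycle} (iii).
Steps 2 and 3 apply to this function with $\tau=t$ and $r=\infty$; the range $(1+\eta)\tau<H\leq t-s$ is then empty.
Thus the limit \eqref{eq:phi} exists and equals $g(x)$ times the sum in \eqref{eq:series}. This completes the proof.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollaries \ref{cor:rate} and \ref{cor:mean}}\label{sect:main}

Put $\Lambda_h=e^{\gamma t}\int_{|y|>r}h(y)\,\dd y$. By \eqref{eq:htail}, $\Lambda_h=\Lambda(1+O(r^{-1}))$.
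As in \cite{CH14,NS22}, we treat the central range by conditioning at an intermediate time. We take this time proportional to $t$ in order to get a rate.

\begin{prop}\label{prop:central}
Assume \eqref{eq:llogl}. There is $\eta>0$ such that, for large $t$, $|r-\sigma t/2|\leq\eta t$ and $x\in D$,
\[
|u(t,x)-U_{\Lambda_h}(x)|\leq C\Lambda\,\Omega(C\Lambda e^{-\gamma\eta t})+e^{-ct}.
\]
\end{prop}

\begin{proof}
Let $s=\eta t$, $t'=t-s$ and $\Lambda'=e^{-\gamma s}\Lambda_h$.
By the branching property, $u(t,\cdot)=V_su(t',\cdot)$ and $U_{\Lambda_h}=V_sU_{\Lambda'}$.
By Lemma \ref{lem:fk} (i), the left hand side is at most the value at $x$ of
\[
p_s^\nu(m-u)(t',\cdot)+p_s^\nu(\Lambda'h-U_{\Lambda'})+p_s^\nu|m(t',\cdot)-\Lambda'h| .
\]
The first two terms are at most $C\Lambda\,\Omega(C\Lambda e^{-\gamma s})$, by \eqref{eq:mbound} and Lemma \ref{lem:loss}.

By \eqref{eq:hres}, $\Lambda'=\int_0^\infty e^{\gamma(t'-s')}b(s')\,\dd s'$. Hence \eqref{eq:mexp} gives, for all $y\in\Rd$,
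\[
|m(t',y)-\Lambda'h(y)|\leq\Pi(t',y)+C\int_{t'}^\infty e^{\gamma(t'-s')}\Pi(s'+1)\,\dd s'+CI_2(t'+2).
\]
The integral is at most $C(\Pi(2t+1)+e^{-\gamma t})$.
With $\sigma_2=\sqrt{2\gamma_2}<\sigma$, the last inequality of \eqref{eq:mbound}, applied to $\gamma_2$, gives
$I_2(t'+2)\leq Cr^{(d-1)/2}e^{\sigma_2(\sigma_2t/2-r)}$.
So these two terms are $O(e^{-c_1t})$, with $c_1>0$ independent of the small number $\eta$.
By \eqref{eq:khas} and the Schwarz inequality, $p_s^\nu1\leq Ce^{Cs}$ and
$p_s^\nu\Pi(t',\cdot)(x)\leq Ce^{Cs}\Pi(t,x)^{1/2}$.
The third term is therefore at most $e^{-ct}$ if $\eta$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
Assume \eqref{eq:llogl}. If $t,r\to\infty$ and $\Lambda\to\theta\in(0,\infty)$, then $r\sim\sigma t/2$.
Since $M_\infty=0$ on ${\cal S}^c$, Proposition \ref{prop:central} and Lemma \ref{lem:sc} give
\begin{equation}\label{eq:central}
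u(t,x)\to U_\theta(x),\qquad \bP_x(L_t\leq r,\ {\cal S})\to\bE_x[e^{-\theta M_\infty};{\cal S}].
\end{equation}
We have $U_\theta(x)>0$ by Lemma \ref{lem:loss} (ii). So Lemma \ref{lem:front} (i) and (ii) give $T(r)=T_0(r)+O(1)$, that is,
\begin{equation}\label{eq:TT}
t-T(r)=\gamma^{-1}\log\Lambda+O(1).
\end{equation}

Let $\theta_n\to\infty$. By \eqref{eq:central}, we can choose $(t_n,r_n)$ with $\Lambda(t_n,r_n)=\theta_n$ and $r_n/\sqrt{t_n}\geq n$ such that
\[
\left|\bP_x(L_{t_n}\leq r_n,\ {\cal S})-\bE_x[e^{-\theta_nM_\infty};{\cal S}]\right|\leq k(\log\theta_n)/n .
\]
Theorem \ref{thm:lower} and \eqref{eq:TT}, applied along this sequence, show that
\begin{equation}\label{eq:laplace}
\bE_x[e^{-\theta M_\infty};{\cal S}]\sim\Phi_1(x)\,k(\gamma^{-1}\log\theta)\qquad(\theta\to\infty).
\end{equation}
In particular, $M_\infty>0$ a.s.\ on ${\cal S}$.

To prove (i) and (ii), we may assume that $\Lambda$ converges in $[0,\infty]$.
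If the limit lies in $(0,\infty)$, then both prefactors tend to one, and we use \eqref{eq:central}.

If $\Lambda\to\infty$, then (i) follows from Theorem \ref{thm:lower}, \eqref{eq:TT} and \eqref{eq:laplace}.
In (ii), the prefactor tends to one, and both $u=u_1-gv$ and $U_\Lambda$ tend to $g$ at $x$.

If $\Lambda\to0$, then $r-R(t)\to\infty$ and $u(t,x)\to0$, so both sides of (i) tend to one. Also $U_\Lambda(x)\sim\Lambda h(x)$.
We may assume that $r/t\to\delta\leq\infty$. For $\delta\leq\sigma$, (ii) follows from Theorem \ref{thm:upper} (i) and (iii).
For $\delta>\sigma$, we have $u(t,x)\leq CI(t+2)=o(\Lambda)$ by \eqref{eq:subst} and \eqref{eq:J}, which is again (ii).

Suppose now that \eqref{eq:llogl} fails. Assume, to get a contradiction, that $u(t,x)\geq c_0>0$ along a sequence with $r=R(t)+\kappa$ and $\kappa$ fixed.
Then $\Lambda\to\theta\in(0,\infty)$. For fixed $s$,
\[
c_0\leq p_s^\nu u(t-s,\cdot)(x)\leq p_s^\nu(\one_Du(t-s,\cdot))(x)+\big\{m(t,x)-p_s^\nu(\one_Dm(t-s,\cdot))(x)\big\}.
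\]
By Proposition \ref{prop:mean}, the term in braces tends to $\theta\{h(x)-e^{-\gamma s}p_s^\nu(\one_Dh)(x)\}$ as $t\to\infty$.
By \eqref{eq:gap}, this limit tends to $\theta h(x)\int_{D^c}h^2\,\dd y$ as $s\to\infty$.
We enlarge $D$ and take a large $s_0$ so that it is below $c_0/2$ for all $s\geq s_0$.
Then \eqref{eq:gap} and Lemma \ref{lem:fk} (iii) give $\liminf_t\inf_Du(t-s,\cdot)\geq ce^{-\gamma s}$ for all $s\geq s_0$.
Fatou's lemma in \eqref{eq:loss} yields
\[
\theta h(x)=\lim m(t,x)\geq c\int_{s_0}^\infty\bar\ep(ce^{-\gamma s})\,\dd s=\infty,
\]
which is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor:rate}}]
Let $G(\theta)=\bE_x^*[e^{-\theta M_\infty}]$. For $r=R(t)+\kappa$, put
\[
\Delta(\kappa)=G(c_*e^{-\sigma\kappa})-\bP_x^*(L_t\leq r).
\]
Fix a small $\eta'>0$. For $r\geq(\sigma/2+\eta')t$, \eqref{eq:mbound} and $U_\theta\leq\theta h$ show that $\Delta(\kappa)=O(e^{-ct})$.

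Consider $r\leq(\sigma/2-\eta')t$. If $r/\sqrt t\to\infty$, then both terms of $\Delta(\kappa)$ are asymptotic to $C_xk(t-2r/\sigma)$,
by Theorem \ref{thm:lower} and \eqref{eq:laplace}. So $\Delta(\kappa)=o(k(t))$ for $r\geq t^{2/3}$.
For $r\leq t^{2/3}$, both terms lie in $[0,(1+o(1))C_xk(t)]$ by monotonicity.
At $r=-1$, we have $\Delta(\kappa)\sim C_xk(t)$.
Hence the supremum of $|\Delta|$ over this range is asymptotic to $C_xk(t)$.

It remains to consider $|r-\sigma t/2|\leq\eta't$. We first show that
\begin{equation}\label{eq:scup}
\bP_x(L_t>r,\ {\cal S}^c)=u_1(t,x)-g(x)\leq p_t^{\nu^g}\one_{\{|\cdot|>r\}}(x)\leq C(1+t)\Pi(t+1).
\end{equation}
The first inequality follows from Lemma \ref{lem:fk} (i), since $F[u_1,g]\leq F[0,g]$.
The function $f(y)=\int_0^1\!\int p_s^{\nu^g}(y,z)\,|\nu^g|(\dd z)\,\dd s$ is bounded and has Gaussian decay.
So $f\leq Cg$, and $p_n^{\nu^g}f\leq Cg$ for all $n$. Now \eqref{eq:duh} for $\nu^g$ and \eqref{eq:shift} give the second inequality.

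The moment assumption implies $\Omega(\theta)\leq C\theta^\alpha$, and in the present range $\Lambda\leq e^{C\eta't}$.
For small $\eta'$, Proposition \ref{prop:central} and \eqref{eq:scup} therefore give $\bP_x^*(L_t\leq r)=G(\Lambda_h)+O(e^{-ct})$.
By \eqref{eq:htail} and \eqref{eq:lamk}, $\Lambda_h=c_*e^{-\sigma\kappa+\zeta}$ with
\[
\zeta=\frac{(d-1)^2}{4\gamma}\frac{\log t}{t}+O\Big(\frac{1+|\kappa|}{t}\Big).
\]
Let $G_1(\theta)=-\theta G'(\theta)=\bE_x^*[\theta M_\infty e^{-\theta M_\infty}]$.
Then $G_1(\theta)\leq C\min\{\theta,G(\theta/2)\}\leq Ck(|\log\theta|)$ by \eqref{eq:laplace}.
By the mean value theorem, for some $\zeta'$ between $0$ and $\zeta$,
\[
\Delta(\kappa)=\frac{(d-1)^2}{4\gamma}\frac{\log t}{t}\,G_1(c_*e^{-\sigma\kappa+\zeta'})+O\Big(\frac{(1+|\kappa|)k(|\kappa|)}{t}\Big).
\]
For $d\leq3$, this gives $|\Delta(\kappa)|\leq(C\sqrt{\eta'}+o(1))k(t)$, which is below $C_xk(t)/2$ for small $\eta'$.
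For $d\geq4$, both the error term and $k(t)$ are $O(1/t)$.
The supremum of the main term is asymptotic to $C_x'(\log t)/t$, as we see by fixing $\kappa$ so that $c_*e^{-\sigma\kappa}$ maximizes $G_1$.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor:mean}}]
By \eqref{eq:mbound} and \eqref{eq:lamk}, $\bP_x^*(Y_t>\kappa)\leq Ce^{-\sigma\kappa/2}$ for $\kappa\geq0$.
Let $r=R(t)-\kappa\geq t^{2/3}$. By \eqref{eq:lamk} and \eqref{eq:TT}, $t-T(r)\sim2\kappa/\sigma$ as $\kappa\to\infty$.
So Theorem \ref{thm:lower} gives
\[
\bP_x^*(Y_t\leq-\kappa)\sim C_xk(2\kappa/\sigma)\qquad(\kappa\to\infty,\ \kappa\leq R(t)-t^{2/3}).
\]
For $R(t)-t^{2/3}\leq\kappa\leq R(t)$ this probability is $O(k(t))$ by monotonicity, and for $\kappa>R(t)$ it vanishes.

If $d\geq5$, then $k$ is integrable on $(0,\infty)$. So $Y_t$ is uniformly integrable for large $t$, and its mean converges.
If $d\leq4$, then $k$ is not integrable, and integration in $\kappa$ gives
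\[
\bE_x^*[Y_t]\sim-\frac{\sigma C_x}{2}\int_0^tk(s)\,\dd s .
\]
The assertion follows from \eqref{eq:k}.
\end{proof}

\end{document}
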